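# Bending is continuous on all laminations, and Lipschitz with a sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kourouniotis proved that bending is sequentially continuous in the complex measured lamination, and left open whether it is continuous. We prove that it is. The result holds for Anosov representations and for the coarser topology of distributions, and it extends to finitely additive cocycles on varying laminations. We also prove a Lipschitz estimate in the norm dual to $C^s$. For each quasi-Fuchsian representation we determine the critical value of $s$.

## 1. Introduction

### Previous results

Let $S=\mathbb H^2/\Gamma$ be a closed oriented hyperbolic surface. Building on Epstein and Marden [EM], Kourouniotis [K] proved that if a *sequence* of complex measured laminations converges weak\*, then the bending deformations of quasi-Fuchsian space converge uniformly on compact sets. The weak\* topology is not first countable, and he noted that "bending may not be continuous on the set of all measured laminations". He obtained continuity for laminations with non-negative real and imaginary parts, and this is the form quoted in recent work [BCS].

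Jung [J] has extended the sequential theorem to Anosov representations and vector-valued measured laminations. Both sequential theorems are qualitative. Both concern families of bounded total variation, since weak\* convergent sequences are bounded.

For finitely additive transverse cocycles on a *fixed* lamination, the deformation was constructed by Bonahon [B1]. Dreyer [D] and Pfeil [P] constructed it for Anosov representations and small cocycles. For *positive* measures and Fuchsian groups, Bonahon [B3] proved one-sided differentiability as the lamination varies.

### Setting

Let $\mathcal G$ be the space of oriented geodesics of $\mathbb H^2$, and write $\bar g$ for the reverse of $g$. Let $\Sigma\subset\mathcal G$ be the closed set of *simple* geodesics, those crossing none of their $\Gamma$-translates. A *lamination* is a closed subset $\lambda\subset\Sigma$, invariant under $\Gamma$ and reversal, whose leaves do not cross.

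Let $G\subset GL_d(\mathbb C)$ be a connected real or complex semisimple Lie group. Let $P^\pm$ be opposite parabolic subgroups exchanged by some $w\in G$, and put $L=P^+\cap P^-$. Let $\mathcal A$ be the space of $P^+$-Anosov representations $\Gamma\to G$. Each $\rho\in\mathcal A$ has an equivariant transverse limit map $\xi_\rho:\partial\mathbb H^2\to G/P^+$, which depends continuously on $\rho$ [GW].

Let $\mathfrak z\subset\operatorname{Lie}G$ be the subspace fixed by $L$, and let $V$ be its complex span in the matrix algebra. Choose a basis of $\mathbb C^d$ in which $V$ is diagonal. We use operator norms, and $\operatorname{Re}$ denotes the entrywise real part. Put $\iota z=-w^{-1}zw$. For $g=(u,v)\in\mathcal G$ and $z\in V$, define
$$E_g(z)=he^zh^{-1},\qquad\text{where } h\cdot(P^-,P^+)=(\xi_\rho(u),\xi_\rho(v)).$$
Then $E_g(z+z')=E_g(z)E_g(z')$ and $E_{\bar g}(\iota z)=E_g(-z)$.

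For $G=PSL_2(\mathbb C)$, the space $\mathcal A$ consists of the quasi-Fuchsian representations, $V\cong\mathbb C$ and $\iota=1$. Here $E_g(z)$ is the complex translation by $z$ along the image of $g$.

A *transverse cocycle* on $\lambda$ is a finitely additive, $\Gamma$-invariant, $V$-valued function $\mu$ on the compact open subsets of $\lambda$, with $\mu(\bar A)=\iota\mu(A)$. By [B2] it defines a distribution on $\mathcal G$, with $\mu(f)=\mu(A)$ whenever $f|_\lambda=1_A$. For compact open $A\subset\Sigma$ we write $\mu(A)=\mu(A\cap\lambda)$.

Let $\mathcal H$ be the set of these distributions, **for all laminations**. Give it the coarsest topology making $\mu\mapsto\mu(f)$ continuous for each $f\in C_c^\infty(\mathcal G)$. On measured laminations this topology is coarser than the weak\* topology.

Fix a compact set $\mathcal N\subset\mathcal G$ whose interior meets every $\Gamma$-orbit. The *mass* of an invariant measure is its total variation on $\mathcal N$. For $0<s\le2$ put
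$$\|\eta\|_{-s}=\sup\{|\eta(f)|: f\text{ smooth},\ \operatorname{supp}f\subset\mathcal N,\ \|f\|_{C^s}\le1\}.$$
Here $C^s$ means $C^{0,s}$ for $s\le1$ and $C^{1,s-1}$ for $s>1$. For invariant $\eta$, a partition of unity shows that changing $\mathcal N$ gives an equivalent norm.

Write $g<g'$ if the left half-plane of $g$ is strictly contained in that of $g'$. An *interval* of $\lambda$ is a compact open, linearly ordered subset containing every leaf between two of its leaves. A *gap* of an interval $J$ is a pair $g<g'$ of consecutive leaves. Following Bonahon, put
$$\Phi(J)=\Big(\prod_{\text{gaps }(g,g')}E_g(F_g)E_{g'}(-F_g)\Big)E_{\max J}(\mu(J)),\qquad F_g=\mu\{h\in J:h\le g\},\tag{1}$$
and $\Phi(\emptyset)=1$. The product is taken in increasing order. We say that it converges if the distances of its factors from $1$ are summable.

If $y,y'$ lie on no leaf, let $J(y,y')$ be the interval of leaves with $y$ on their left and $y'$ on their right. The union of all simple geodesics is closed and nowhere dense [BS]. Fix a base point $x$ outside it, and define
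$$\rho_\mu(\gamma)=\Phi(J(x,\gamma x))\,\rho(\gamma).$$
This is the usual bending, or cataclysm, deformation. It takes values in $G$ when $\mu$ is $\mathfrak z$-valued. Changing $x$ conjugates it.

### New results

**Theorem A.** *There is an open subset of $\mathcal H\times\mathcal A$, containing every $(\mu,\rho)$ for which $\operatorname{Re}\mu$ is a measure, on which (1) converges and*
$$(\mu,\rho)\mapsto\rho_\mu\in\operatorname{Hom}(\Gamma,GL_d(\mathbb C))$$
*is continuous. The infinitesimal deformation $T_\mu(\rho)=\partial_t|_{t=0}\,\rho_{t\mu}$ is continuous on all of $\mathcal H\times\mathcal A$.*

In particular, bending is weak\* continuous on the set of all complex measured laminations. This settles the question in [K] and removes the positivity hypothesis from [K, Theorem 3]. Joint continuity implies uniform convergence on compact sets along convergent sequences. The theorem is stronger even for sequences, because their masses may tend to infinity (see the end of §6).

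**Theorem B.** *Let $\mathcal K\subset\mathcal A$ be compact, with uniformly $\beta$-Hölder limit maps. Let $0<s<2\beta$ and $M>0$. There is an open set $U\subset\mathcal H$, containing every $\mu$ whose real part is a measure of mass at most $M$, such that*
$$\|\rho_\mu(\gamma)-\rho_\nu(\gamma)\|\le C_\gamma\|\mu-\nu\|_{-s}\qquad(\mu,\nu\in U,\ \rho\in\mathcal K,\ \gamma\in\Gamma).\tag{2}$$

The supports of $\mu$ and $\nu$ may cross. On purely imaginary cocycles the estimate is global. If $\beta>1/2$, one may take $s=1$, which gives the Kantorovich–Rubinstein norm.

For quasi-Fuchsian $\rho$, let $\ell_\rho$ denote real translation length, and put
$$\beta_*(\rho)=\inf\{\ell_\rho(c)/\ell_S(c): c\text{ a simple closed geodesic}\}.$$

**Theorem C.** *Let $\rho$ be quasi-Fuchsian and let $0<s\le2$.*

1. *If $s<2\beta_*(\rho)$, the conclusion of Theorem B holds for $\mathcal K=\{\rho\}$.*
2. *If $s>2\beta_*(\rho)$, it fails, even up to conjugation. There is $\gamma\in\Gamma$ such that, for every $M>0$, the function $\mu\mapsto\operatorname{tr}^2\rho_\mu(\gamma)$ is not $\|\cdot\|_{-s}$-Lipschitz on the real weighted multicurves of mass at most $M$.*

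We do not decide the endpoint $s=2\beta_*(\rho)$.

The proofs use the Birman–Series counting argument and three ideas of Bonahon [B1, B3]: linear growth of cocycles, rearrangement of products over gaps, and approximation by edge paths. There are two new ingredients. The first is a growth bound that is uniform over all laminations and open in $\mathcal H$. The second is an expansion of bending in mixed differences with respect to the past and future of a leaf. The mixed differences produce the factor $2$ in the exponent.

## 2. Itineraries

By [BS], we can choose a simplicial geodesic triangulation of $S$ whose lift has $x$ as a vertex, and whose vertices are at distance greater than some $\delta>0$ from every simple geodesic.

For an oriented edge $\sigma=[y,y']$, let $\Sigma_\sigma$ be the set of simple geodesics with $y$ on their left and $y'$ on their right. It is compact and open in $\Sigma$. Put $\lambda_\sigma=\lambda\cap\Sigma_\sigma=J(y,y')$.

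Each simple geodesic crosses a bi-infinite sequence of oriented edges, its *itinerary*. A *path* with $r$ steps is a piece $p=(\sigma_0,\dots,\sigma_r)$ of an itinerary. Its *length* $|p|$ is the distance between the midpoints of $\sigma_0$ and $\sigma_r$. By cocompactness, $r\le C(1+|p|)$. Put $[p]=\bigcap_j\Sigma_{\sigma_j}$. For every lamination $\lambda$, the set $\lambda\cap[p]$ is an interval.

**Counting [BS].** *Up to $\Gamma$, the number of paths with at most $r$ steps is bounded by a polynomial in $r$.* Indeed, the corresponding segment on $S$ is an embedded normal arc, or runs around a simple closed normal curve. It is determined by the numbers of normal segments at the corners of the triangles, the positions of its endpoints, its direction and its number of steps. These are boundedly many integers of size $O(r)$.

**Order.** At each step of an itinerary, either the left or the right endpoint of the edge is kept. Order the forward itineraries from $\sigma$ lexicographically, with "left" first. Order the backward itineraries in the same way. If $g<g'$ in $\lambda_\sigma$, every vertex to the right of $g'$ is also to the right of $g$. Hence *both itineraries are weakly increasing along $\lambda_\sigma$.*

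**Lemma 1.** *For each path $p$, the map $\mu\mapsto\mu[p]$ is continuous on $\mathcal H$, and*
$$|\mu[p]-\nu[p]|\le Ce^{s|p|/2}\|\mu-\nu\|_{-s}.$$

*Proof.* Translate $p$ so that its middle lies within bounded distance of $x$. Then $[p]$ lies in a fixed compact subset of $\mathcal G$, and all vertices of $p$ are within $|p|/2+C$ of $x$.

In the hyperboloid model, the hyperbolic sine of the signed distance from $y$ to $g$ is $\langle y,n_g\rangle$, where $n_g$ is the unit normal of $g$. On a compact subset of $\mathcal G$, this function of $g$ is $Ce^{d(x,y)}$-Lipschitz.

If $g\in[p]$ and $g'\in\Sigma\setminus[p]$, some vertex of $p$ lies on the left of one and on the right of the other. It is at distance at least $\delta$ from both. So $[p]$ is at distance at least $t=C^{-1}e^{-|p|/2}$ from $\Sigma\setminus[p]$.

Mollify the indicator of the $t/2$-neighbourhood of $[p]$ at scale $t/4$. This gives a smooth $f$, supported in a fixed compact set, with $f|_\Sigma=1_{[p]}$ and $\|f\|_{C^s}\le Ct^{-s}$. Since $\mu[p]=\mu(f)$, both claims follow. ∎

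## 3. Finitely many weights control growth

For an integer $R\ge1$, put
$$N_R(\mu)=\sum_p|\operatorname{Re}\mu[p]|,$$
where $p$ runs over the finitely many $\Gamma$-classes of $R$-step paths. By Lemma 1, $N_R$ is continuous on $\mathcal H$.

The $R$-step paths starting at $\sigma$ partition $\Sigma_\sigma$. So if $\operatorname{Re}\mu$ is a measure of mass at most $M$, then
$$N_R(\mu)\le CM,\qquad\text{with $C$ independent of $R$}.\tag{3}$$

**Lemma 2.** *Let $\mu$ be a transverse cocycle on $\lambda$. Let $I$ be an initial segment of $\lambda_\sigma$. Suppose that membership of a leaf in $I$ depends only on its $r$ steps before and after $\sigma$. Then*
$$|\operatorname{Re}\mu(I)|\le(2r/R+1)N_R(\mu).$$

*Proof.* The cases $I=\emptyset$ and $I=\lambda_\sigma$ are clear. Otherwise $I=\{h\in\lambda_\sigma:h\le g\}$ for a gap $g<g'$ whose two itineraries differ within $r$ steps of $\sigma$. Assume that they differ in the forward direction. The backward case is symmetric. We prove the bound for all such gaps, on all edges, by induction on $r$.

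Let $p$ be the $R$-step path followed by $g$ from $\sigma$, and let $\sigma'$ be its last edge. If $g'\notin[p]$, then $I$ is a union of intervals $\lambda\cap[p']$, where the $p'$ are $R$-step paths starting at $\sigma$. In this case $|\operatorname{Re}\mu(I)|\le N_R(\mu)$.

If $g'\in[p]$, then $r>R$. The pair $g<g'$ is also a gap of $\lambda_{\sigma'}$, and its itineraries differ within $r-R$ steps after $\sigma'$. Put $I'=\{h\in\lambda_{\sigma'}:h\le g\}$. Then $I\cap[p]=I'\cap[p]$.

The set $I\setminus[p]$ is a union of intervals given by $R$-step paths starting at $\sigma$. The set $I'\setminus[p]$ is a union of intervals given by $R$-step paths ending at $\sigma'$. Therefore
$$|\operatorname{Re}\mu(I)|\le|\operatorname{Re}\mu(I')|+2N_R(\mu),$$
which completes the induction. ∎

## 4. A double series for bending

### Cells and tags

Fix an edge $\sigma$. For an integer $n\ge0$, the *$n$-future* of $g\in\Sigma_\sigma$ is its forward itinerary from $\sigma$, stopped as soon as its length is at least $n$. Define the *$m$-past* similarly.

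An *$(m,n)$-cell* is a nonempty set consisting of all $g\in\Sigma_\sigma$ with a given $m$-past and $n$-future. It has the form $[p]$ with $|p|\le m+n+C$. The number of $(m,n)$-cells is bounded by a polynomial in $m+n$.

The backward and forward endpoints of geodesics in $\Sigma_\sigma$ lie in two disjoint compact arcs, on opposite sides of the line through $\sigma$. Geodesics with the same $n$-future have forward endpoints within $Ce^{-n}$ of each other, and likewise for pasts.

For each $n$-future, choose the forward endpoint of one simple geodesic with that future. For each $m$-past, choose a backward endpoint in the same way. The *tag* $g_Q$ of a cell $Q$ is the geodesic joining the points chosen for its past and its future. A tag need not be simple.

We use the following condition on a compact set $\mathcal K\subset\mathcal A$.

**Condition $(H_\beta)$.** For each edge $\sigma$ there is $C$ such that
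$$d(\xi_\rho(v),\xi_\rho(v'))\le Ce^{-\beta n}$$
whenever $\rho\in\mathcal K$ and $v,v'$ are the forward endpoints of two geodesics in $\Sigma_\sigma$ with the same $n$-future.

Reversing $\sigma$ gives the same bound for pasts. Uniformly $\beta$-Hölder limit maps satisfy $(H_\beta)$.

**Proposition 3.** *Suppose that $\mathcal K$ satisfies $(H_\beta)$. Let $0<s\le2$ with $s<2\beta$, and let $M>0$. There is an open set $U=\{N_R<M'\}$, containing every $\mu$ whose real part is a measure of mass at most $M$, with the following properties.*

- *On $U\times\mathcal K$, the products (1) converge, and $\rho_\mu$ is a homomorphism depending continuously on $(\mu,\rho)$.*
- *Estimate (2) holds.*
- *The map $t\mapsto\rho_{t\mu}$ is holomorphic wherever $t\mu\in U$.*

*Proof.* Choose $\varepsilon>0$ with $10\varepsilon<\beta-s/2$. Choose $M'$ greater than the bound in (3). A $(k,k)$-cell involves at most $c_0(k+1)$ steps, with $c_0$ independent of $\sigma$. Choose $R$ with $2c_0M'/R\le\varepsilon$, and put $A=M'+\varepsilon$. For $\mu\in U$ supported on $\lambda$, Lemma 2 gives
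$$|\operatorname{Re}\mu(I)|\le A+\varepsilon k\tag{4}$$
whenever $I$ is a union of $(k,k)$-cells and $I\cap\lambda$ is an initial segment of $\lambda_\sigma$.

Fix $\sigma$. The constants below are uniform in $\rho\in\mathcal K$.

**Step 1: elementary estimates.** Write $E_g(z)=X_g(e^z)$, where $X_g$ is the linear map $Y\mapsto hYh^{-1}$ on matrices commuting with $L$. It is a smooth function of the transverse pair $(\xi_\rho(u),\xi_\rho(v))$.

For $u,v$ in the two arcs above and $\rho\in\mathcal K$, these pairs form a compact set. Embed the flag manifold in Euclidean space, and extend $X$ from a neighbourhood of this set to a smooth compactly supported function. This shows that $X$ is bounded and Lipschitz in the pair of flags, and that
$$\|X_{(u,v)}-X_{(u',v)}-X_{(u,v')}+X_{(u',v')}\|\le C\,d(\xi_\rho u,\xi_\rho u')\,d(\xi_\rho v,\xi_\rho v').\tag{5}$$
Since $E_g(F)E_{g'}(-F)-1=(X_g-X_{g'})(e^F)\,X_{g'}(e^{-F})$, we also have
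$$\|E_g(F)E_{g'}(-F)-1\|\le C\|X_g-X_{g'}\|\,e^{2|\operatorname{Re}F|}.\tag{6}$$
Finally, with $F_i=z_1+\dots+z_i$,
$$\prod_{i\le j}E_{g_i}(z_i)=\Big(\prod_{i<j}E_{g_i}(F_i)E_{g_{i+1}}(-F_i)\Big)E_{g_j}(F_j).\tag{7}$$

**Step 2: one order for all laminations.** Fix $(m,n)$ and put $N=m+n$. Call the $(\min(m,k),\min(n,k))$-cells the cells of *generation* $k$. Order each generation by past first and then by future. Compare two $(m,n)$-cells at the first generation in which they lie in different cells.

This gives a linear order $Q_1,\dots,Q_q$ of the $(m,n)$-cells, in which each cell of each generation is a consecutive block. By the monotonicity in §2, it agrees with the order of leaves in every lamination.

For $i<q$, let $k_i\le N$ be the first generation separating $Q_i$ from $Q_{i+1}$. Put $k_q=0$. The number of $i$ with $k_i=k$ is bounded by a polynomial in $k$, independently of $m$ and $n$. The set $Q_1\cup\dots\cup Q_i$ is a union of $(k_i,k_i)$-cells.

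By (4), for every $\mu\in U$ the vector $z(\mu)=(\mu(Q_i))_i$ lies in the convex set
$$\Omega_A=\{z\in V^q:\ |\operatorname{Re}(z_1+\dots+z_i)|\le A+\varepsilon k_i\ \text{ for all }i\}.$$

**Step 3: mixed differences.** For non-negative $m'\in\{m-1,m\}$ and $n'\in\{n-1,n\}$, let $g_i^{m'n'}$ be the tag of the $(m',n')$-cell containing $Q_i$. For $z\in V^q$ put
$$E_i^{m'n'}=E_{g_i^{m'n'}}(z_i),\qquad \Pi^{m'n'}(z)=E_1^{m'n'}\cdots E_q^{m'n'},\qquad D_{mn}=\Delta_1\Delta_2\Pi.$$
Here $\Delta_1$ is the value at $m'=m$ minus the value at $m'=m-1$, and it is omitted if $m=0$. The operator $\Delta_2$ is defined in the same way using $n'$. The function $D_{mn}$ is entire on $V^q$. We claim that
$$\|D_{mn}(z)\|\le Cq^2e^{-(\beta-10\varepsilon)N}\qquad(z\in\Omega_{A+1}).\tag{8}$$

Fix $(m',n')$. If $m'<k_i$, the $i$th and $(i+1)$st tags have the same backward endpoint. Otherwise their backward endpoints belong to simple geodesics with the same $(k_i-1)$-past. The same holds for forward endpoints. By $(H_\beta)$, the two maps $X$ therefore differ by at most $Ce^{-\beta k_i}$.

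By (6), the $i$th factor inside the parentheses in (7) is within $Ce^{-(\beta-2\varepsilon)k_i}$ of $1$, and so is its inverse. By the polynomial count in Step 2, the sum of these bounds is bounded independently of $m$ and $n$.

Hence every initial product $E_1^{m'n'}\cdots E_j^{m'n'}$, and its inverse, has norm at most $Ce^{\varepsilon N}$. Every block of consecutive factors therefore has norm at most $W=Ce^{2\varepsilon N}$. Enlarging $C$, we also have $W\ge1$ and $\|e^{z_i}\|\le W$.

By $(H_\beta)$ and Step 1,
$$\|\Delta_1E_i\|\le CWe^{-\beta m},\qquad\|\Delta_2E_i\|\le CWe^{-\beta n},\qquad\|\Delta_1\Delta_2E_i\|\le CWe^{-\beta N}.$$
Apply the discrete Leibniz rule twice. It writes $D_{mn}$ as a sum of at most $q^2$ terms. Each term contains either one factor $\Delta_1\Delta_2E_i$, or two factors $\Delta_1E_i$ and $\Delta_2E_j$. The remaining factors form at most three consecutive blocks, on each of which $(m',n')$ is constant.

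Each term is thus at most $CW^5e^{-\beta N}$. If $m=0$ or $n=0$, the rule is needed at most once and gives the same bound. This proves (8).

If $z\in\Omega_A$ and $\sum_i|\zeta_i|\le1$, then $z+\zeta\in\Omega_{A+1}$. Cauchy's estimate and the convexity of $\Omega_A$ now give
$$\|D_{mn}(z)-D_{mn}(z')\|\le Cq^2e^{-(\beta-10\varepsilon)N}\sum_i|z_i-z_i'|\qquad(z,z'\in\Omega_A).$$
By Lemma 1, for $\mu,\nu\in U$,
$$\|D_{mn}(z(\mu))-D_{mn}(z(\nu))\|\le Cq^3e^{-(\beta-10\varepsilon-s/2)N}\|\mu-\nu\|_{-s}.\tag{9}$$
Since $q$ grows polynomially in $N$, the bounds (8) and (9) are summable over $(m,n)$.

**Step 4: summation.** Let $\mu\in U$ be supported on $\lambda$. Let $P_{mn}$ be the product of the $E_{g_Q}(\mu(Q))$ over the $(m,n)$-cells meeting $\lambda$, in the order of $\lambda_\sigma$.

In $\Pi^{m'n'}(z(\mu))$, the cells missing $\lambda$ contribute $1$. Among the other cells, those inside one $(m',n')$-cell are consecutive, because that cell meets $\lambda$ in an interval. Their factors have the same tag, so they combine. Hence $\Pi^{m'n'}(z(\mu))=P_{m'n'}$, and telescoping gives
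$$P_{kk}=\sum_{m,n\le k}D_{mn}(z(\mu)).$$

Each term depends continuously on finitely many weights $\mu(Q)$ and finitely many values of $\xi_\rho$. By (8), the limit $\lim_kP_{kk}$ exists uniformly on $U\times\mathcal K$. It is bounded, continuous, and holomorphic along $t\mapsto t\mu$. By (9), it is Lipschitz in $\mu$ for $\|\cdot\|_{-s}$.

**Step 5: identification with (1).** By compactness, any interval $J$ is a concatenation of finitely many intervals, each contained in some $\lambda_\sigma$. For large $k$, each of these is a union of sets $Q\cap\lambda$ with $Q$ a $(k,k)$-cell. Form the ordered product of all the corresponding $E_{g_Q}(\mu(Q))$, and rearrange it by (7).

Apart from the finitely many junctions between the pieces, each gap has a *level*: the least $j$ for which its leaves lie in different $(j,j)$-cells. There are polynomially many gaps of level $j$. By (4), they satisfy $|\operatorname{Re}F_g|\le C_J+\varepsilon j$.

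For $k\ge j$, such a gap contributes one factor to the rearranged product. By (6), this factor is within $C_Je^{-(\beta-2\varepsilon)j}$ of $1$, uniformly in $k$. As $k\to\infty$, it tends to the corresponding factor of (1). The junction factors and the final factor converge too. By dominated convergence, (1) converges and our products tend to $\Phi(J)$. In particular, $\lim_kP_{kk}=\Phi(\lambda_\sigma)$.

The same argument applies if each $g_Q$ is replaced by a leaf in $Q\cap\lambda$. So $\Phi(J)$ is a limit of Riemann products, and for measures it is the bending cocycle of [EM, K]. This description also shows that $\Phi$ is multiplicative under concatenation and that $\Phi(\bar J)=\Phi(J)^{-1}$.

Given three points $y_1,y_2,y_3$ on no leaf, let $J_i$ consist of the leaves with $y_i$ on their left and the other two points on their right. Then $J(y_i,y_j)$ is $J_i$ followed by $\bar J_j$. It follows that
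$$\Phi(J(y_1,y_2))\,\Phi(J(y_2,y_3))=\Phi(J(y_1,y_3)).$$
Together with equivariance, this shows that $\rho_\mu$ is a homomorphism. It also expresses $\Phi(J(x,\gamma x))$ as the product of the $\Phi(\lambda_\sigma)$ along a fixed chain of edges from $x$ to $\gamma x$. All the assertions now follow from Step 4. ∎

## 5. Proofs of Theorems A and B

Theorem B is a special case of Proposition 3.

For Theorem A, we recall why limit maps are locally uniformly Hölder. Let $\rho_0\in\mathcal A$. By the expansion property of Anosov representations [KLP], each point of its limit set has a neighbourhood on which some $\rho_0(\gamma)$ expands distances by a factor of at least $3$. Finitely many $\gamma$ suffice. On slightly smaller neighbourhoods, they still expand by a factor of at least $2$ for all $\rho$ in a compact neighbourhood $\mathcal K$ of $\rho_0$.

Let $\Lambda>1$ be a Lipschitz constant for these elements on $\partial\mathbb H^2$. The common modulus of continuity $\omega$ of the maps $\xi_\rho$, $\rho\in\mathcal K$, satisfies $\omega(t)\le\frac12\omega(\Lambda t)$ for small $t$. Iteration gives a uniform Hölder bound.

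Now apply Proposition 3 to each such $\mathcal K$ and each $M$. The union of the sets $U\times\operatorname{int}\mathcal K$ is the open set required in Theorem A.

Finally, let $\mu_0\in\mathcal H$ be arbitrary, and fix one such pair $U,\mathcal K$. We have $N_R(t\mu)\le|t|\sum_p|\mu[p]|$. So there is $r>0$ such that $t\mu\in U$ for all $|t|\le r$ and all $\mu$ near $\mu_0$. Then
$$T_\mu(\rho)(\gamma)=\frac1{2\pi i}\oint_{|t|=r}\rho_{t\mu}(\gamma)\,\frac{dt}{t^2},$$
which is continuous in $(\mu,\rho)$. ∎

## 6. Proof of Theorem C

### Part 1

By Proposition 3, it suffices to prove $(H_\beta)$ for every $\beta<\beta_*(\rho)$.

Choose a smooth $\rho$-equivariant map $\phi:\mathbb H^2\to\mathbb H^3$. It is a quasi-isometric embedding with boundary map $\xi_\rho$. For a unit speed geodesic $g$, let $B$ be a Busemann function at $\xi_\rho(g(+\infty))$, and put
$$\psi(\dot g(0))=-\tfrac{d}{dt}\big|_{t=0}B(\phi(g(t))).$$
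This defines a continuous function on $T^1S$. By the Morse lemma,
$$\int_0^T\psi(\dot g(t))\,dt=d\big(\phi(g(0)),\phi(g(T))\big)+O(1).\tag{10}$$
Replace $\psi$ by its average with its reverse, which preserves (10). Its mean on a closed geodesic $c$ is $\ell_\rho(c)/\ell_S(c)$.

Let $Z\subset T^1S$ be the compact set of vectors tangent to simple geodesics. An ergodic flow-invariant probability measure on $Z$ is supported on the closure of one orbit, and hence on a lamination. After symmetrization, it is the length measure of a positive measured lamination.

Weighted nonseparating simple closed curves are dense among positive measured laminations, since the mapping class group acts minimally on their projectivization [FLP]. So the integral of $\psi$ against any invariant probability measure on $Z$ is at least the infimum of $\ell_\rho(c)/\ell_S(c)$ over nonseparating $c$. Applying this to separating curves shows that **this infimum equals $\beta_*(\rho)$**.

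It follows that for $\beta<\beta_*(\rho)$ the integral in (10) is at least $\beta T-C$, uniformly over simple $g$. Otherwise, a limit of averages over longer and longer segments would be an invariant probability measure on $Z$ with $\int\psi\le\beta$.

Suppose now that two geodesics in $\Sigma_\sigma$, with forward endpoints $v,v'$, have the same $n$-future. Let $y_0,y$ be the midpoints of its first and last edges. Then $d(\phi(y_0),\phi(y))\ge\beta n-C$. By the Morse lemma, the rays from $\phi(y_0)$ to $\xi_\rho(v)$ and $\xi_\rho(v')$ both pass within bounded distance of $\phi(y)$. Their endpoints are therefore within $Ce^{-\beta n}$ of each other. This is $(H_\beta)$. ∎

### Part 2

Choose a nonseparating simple closed geodesic $c$ with $2\ell_\rho(c)<s\ell$, where $\ell=\ell_S(c)$. Let $\gamma\in\Gamma$ represent $c$, with axis $\tilde c$ and fixed points $\gamma^\pm$. Normalize $\rho(\gamma)$ to be $z\mapsto e^{\mathcal L}z$, where $\operatorname{Re}\mathcal L=\ell_\rho(c)$.

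Let $a$ be a simple closed geodesic meeting $c$ exactly once. Represent it by $\alpha\in\Gamma$ whose axis crosses $\tilde c$ from right to left. Let $\tau$ be the Dehn twist about $c$, with handedness chosen so that $a_n=\tau^na$ is represented by $\gamma^n\alpha$. Let $g_n$ be the axis of $\gamma^n\alpha$. We identify simple closed geodesics with laminations of weight one.

**Step 1: the derivative of complex length.** Write $\rho(\alpha)=(\alpha_{ij})$ as a $2\times2$ matrix. No entry vanishes, because $\alpha$ sends neither fixed point of $\gamma$ to a fixed point of $\gamma$. The repelling and attracting fixed points of $\rho(\gamma^n\alpha)$ satisfy
$$u_n\to-\alpha_{12}/\alpha_{11},\qquad v_n\sim e^{n\mathcal L}\alpha_{11}/\alpha_{21}.$$

Let $\theta(\mu)$ be the derivative at $t=0$ of the complex length of $\rho_{t\mu}(\gamma)$. It is linear in the weights of a multicurve. Taking a base point on $\tilde c$ shows that $\rho_{ta_n}(\gamma)$ is conjugate to $E_{g_n}(t)\rho(\gamma)$. Differentiating the trace gives the classical cosine formula
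$$\theta(a_n)=\frac{v_n+u_n}{v_n-u_n}=1+(\chi(a)+o(1))e^{-n\mathcal L},\qquad\chi(a)=-\frac{2\alpha_{12}\alpha_{21}}{\alpha_{11}^2}\ne0.$$
In particular, $\chi(\tau a)=e^{-\mathcal L}\chi(a)\ne\chi(a)$.

**Step 2: disjoint curves with different $\chi$.** Let $Y$ be a one-holed torus neighbourhood of $a\cup c$. It contains an essential arc missing $a$ and an essential arc missing $\tau a$. These arcs can be chosen disjoint, each meeting $c$ once, and their endpoints alternate on $\partial Y$.

Since $S\setminus Y$ has positive genus, the two arcs can be closed up outside $Y$ to disjoint simple closed curves $b,b'$. Consecutive curves in the list $a,b,b',\tau a$ are disjoint, and each meets $c$ once. By Step 1, two consecutive curves have different values of $\chi$.

Rename these two curves $a,b$, and put
$$\mu_n=\tau^na-\tau^nb.$$
This is a real weighted multicurve. By Step 1, for large $n$,
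$$|\theta(\mu_{n+1})-\theta(\mu_n)|\ge C^{-1}e^{-n\ell_\rho(c)}.\tag{11}$$

**Step 3: cancellation on short paths.** The signed measure $\eta_n=a_{n+1}-a_n-c$ on $\Sigma$ has mass $O(n)$. We claim that
$$\eta_n[p]=0\qquad\text{whenever }|p|\le n\ell-C.\tag{12}$$

The axes $g_n$ converge to the simple geodesic $g_\infty=(\alpha^{-1}\gamma^-,\gamma^+)$. Let $\sigma$ be an edge crossed by $\tilde c$. Fix $k$ so large that $g_\infty$ crosses $\alpha^{-1}\gamma^{-k}\sigma$ and then $\gamma^k\sigma$, within $\delta/2$ of the points where $\alpha^{-1}\tilde c$ and $\tilde c$ respectively cross them. For large $n$, the axis $g_n$ does the same within $\delta$, and it follows a fixed path between these two edges.

Applying $\gamma^n\alpha$, we see that $g_n$ also crosses $\gamma^{n-k}\sigma$ within $\delta$ of $\tilde c$. By convexity, it stays within $\delta$ of $\tilde c$ from $\gamma^k\sigma$ to $\gamma^{n-k}\sigma$. No vertex lies between the two geodesics there, so their itineraries agree.

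Thus the cyclic itinerary of $a_n$ on $S$ is $\mathbf w\mathbf c^{\,j}$, where $j=n-2k$, the word $\mathbf w$ is fixed, and $\mathbf c$ is the period of the itinerary of $c$.

Consider a word with no more letters than $\mathbf c^{\,j}$, and count its occurrences by starting position. Its count in the cyclic word $\mathbf w\mathbf c^{\,j+1}$ is the sum of its counts in the cyclic words $\mathbf w\mathbf c^{\,j}$ and $\mathbf c$. The extra occurrences are those starting in the first copy of $\mathbf c$. Any path with more letters that occurs in one of these three itineraries has length at least $n\ell-C$. The same reasoning applies to the reversed orientations. This proves (12).

**Step 4: the norm estimate.** Let $f$ be a test function in the definition of $\|\cdot\|_{-s}$. After a fixed partition of unity, it suffices to estimate $\int_{\Sigma_\sigma}f\,d\eta_n$ for finitely many edges $\sigma$.

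Let $f_{ij}(g)$ be the value of $f$ at the tag of the $(i,j)$-cell containing $g$. With the conventions of §4,
$$f=\sum_{i,j\ge0}\Delta_1\Delta_2f_{ij}\quad\text{on }\Sigma_\sigma,$$
and the $(i,j)$ term is constant on $(i,j)$-cells.

For $s\le1$, this term is bounded by $C\min(e^{-si},e^{-sj})$. For $1<s\le2$, it is bounded by $C\min(e^{-i-(s-1)j},e^{-j-(s-1)i})$. In both cases it is at most $Ce^{-s(i+j)/2}$.

By (12), the terms with $i+j\le n\ell-C$ integrate to zero. The other terms sum to at most $Cne^{-sn\ell/2}$ in absolute value. Since $\eta_n$ has mass $O(n)$, we get $\|\eta_n\|_{-s}\le Cn^2e^{-sn\ell/2}$.

The same bound holds with $b$ in place of $a$. On subtracting, the copies of $c$ cancel, so
$$\|\mu_{n+1}-\mu_n\|_{-s}\le Cn^2e^{-sn\ell/2}.\tag{13}$$

**Conclusion.** Suppose that $\operatorname{tr}^2\rho_\mu(\gamma)$ were Lipschitz on the real weighted multicurves of mass at most $M$. For fixed $n$, apply this to $t\mu_{n+1}$ and $t\mu_n$, and let $t\to0$. The function $\operatorname{tr}^2=2+2\cosh\mathcal L$ has nonzero derivative at $\mathcal L$. So (11) and (13) give
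$$e^{-n\ell_\rho(c)}\le Cn^2e^{-sn\ell/2}$$
for all large $n$. This contradicts $2\ell_\rho(c)<s\ell$. ∎

### Two consequences

**The threshold in Theorem B cannot be raised.** Let $\rho$ be Fuchsian, uniformizing a marked surface $S'\ne S$. By Thurston [T], $\beta_*(\rho)<1$, and there is a $1/\beta_*(\rho)$-Lipschitz homeomorphism $S'\to S$ in the marked class. The lift of its inverse multiplies distances by at least $\beta_*(\rho)$, so $\xi_\rho$ is $\beta$-Hölder with $\beta=\beta_*(\rho)$. By Theorem C, estimate (2) fails for $2\beta<s\le2$.

**Theorem A is stronger even for sequences.** By (13), the multicurves $\mu_n$ are bounded in $\|\cdot\|_{-s}$, while their masses grow linearly. Thus $\nu_n=\mu_n/\sqrt n$ tends to $0$ in $\mathcal H$, and its mass tends to infinity. It has no weak\* convergent subsequence, so the theorems of [K] and [J] do not apply. Theorem A shows that bending along $\nu_n$ converges to the identity, uniformly on compact subsets of quasi-Fuchsian space.

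## References

[BS] J. Birman and C. Series, *Geodesics with bounded intersection number on surfaces are sparsely distributed*, Topology 24 (1985), 217–225.

[B1] F. Bonahon, *Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form*, Ann. Fac. Sci. Toulouse Math. 5 (1996), 233–297.

[B2] F. Bonahon, *Transverse Hölder distributions for geodesic laminations*, Topology 36 (1997), 103–122.

[B3] F. Bonahon, *Variations of the boundary geometry of 3-dimensional hyperbolic convex cores*, J. Differential Geom. 50 (1998), 1–24.

[BCS] M. Bridgeman, R. Canary and A. Sambarino, *Bending, entropy and proper affine actions of surface groups*, arXiv:2602.20146.

[D] G. Dreyer, *Thurston's cataclysms for Anosov representations*, arXiv:1301.6961.

[EM] D. B. A. Epstein and A. Marden, *Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces*, London Math. Soc. Lecture Note Ser. 111 (1987), 113–253.

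[FLP] A. Fathi, F. Laudenbach and V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).

[GW] O. Guichard and A. Wienhard, *Anosov representations: domains of discontinuity and applications*, Invent. Math. 190 (2012), 357–438.

[J] H. Jung, *Convergence of cataclysm deformations on Anosov representations and applications*, arXiv:2606.05313.

[KLP] M. Kapovich, B. Leeb and J. Porti, *Anosov subgroups: dynamical and geometric characterizations*, Eur. J. Math. 3 (2017), 808–898.

[K] C. Kourouniotis, *On the continuity of bending*, Geom. Topol. Monogr. 1 (1998), 317–334.

[P] M. Pfeil, *Cataclysms for Anosov representations*, Geom. Dedicata (2022), arXiv:2112.05386.

[T] W. Thurston, *Minimal stretch maps between hyperbolic surfaces*, arXiv:math/9801039.
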